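\documentclass[12pt]{article}
\usepackage[inner=32mm,outer=32mm,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\jj}{\langle j\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\ey}{\mathbf{e}_y}

\title{A short proof of the bifurcation of finger-like traveling waves in spreading epithelial tissues}
\author{Claude}
\date{Autonomous unpublished manuscript}

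\begin{document}
\maketitle

\begin{abstract}
We consider the free boundary model of a spreading epithelial monolayer due to R.~Alert, C.~Blanch-Mercader, and J.~Casademunt. L.~Berlyand, A.~Rybalko, V.~Rybalko, and C.~A.~Safsten proved that periodic finger-like traveling waves bifurcate from its flat front at a critical period. We give an elementary proof of this theorem under the same hypotheses. In spaces of absolutely convergent Fourier series, the only estimate needed for the field equations is an energy bound for ordinary differential equations on a half-line. The growth rate of perturbations follows from a reciprocal identity, without solving for the velocity. The implicit function theorem then yields the waves, and shows that they are real analytic in the space variable and in the amplitude.
\end{abstract}

\section{Introduction}

When a sheet of epithelial cells advances into free space, as it does in the closure of a wound, its edge seldom stays straight. Groups of cells move ahead of their neighbors and form fingers \cite{Pou}. In the model of \cite{ABC} the sheet is a compressible active polar fluid, and traction exerted near the edge destabilizes a flat front. Simulations of the resulting patterns are given in \cite{TBM}.

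Traveling waves with such patterns were constructed by L.~Berlyand, A.~Rybalko, V.~Rybalko, and C.~A.~Safsten \cite[Theorem 4]{BRRS}. They showed that a smooth branch of non-flat periodic waves leaves the flat front at every simple nonresonant zero of the growth rate $\Lambda(q)$. Their proof, the only one known to us, differentiates the solution with respect to a curved domain using the Schauder estimates for elliptic systems \cite{ADN}. It finds $\Lambda$ by solving three boundary value problems for the velocity. It then identifies the range of the linearized operator, using a two-term expansion of $\Lambda$ and the boundedness of the Hilbert transform in H\"older spaces, and applies the Crandall--Rabinowitz theorem \cite{CR}.

In this work we prove the same theorem without these steps. After a vertical shear that flattens the front, the differential operators are polynomials in the slope of the front, which depends on the horizontal variable alone. We measure functions by weighted sums of their Fourier coefficients in this variable. The solution is then obtained from the flat problem by a Neumann series, and a Fourier multiplier is inverted by dividing by its symbol. To find $\Lambda$ we test the linearized force balance against one explicit field, which leaves two integrals of exponentials. Apart from basic facts on Hilbert spaces and on analytic maps, we use only the implicit function theorem.

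Fingering of interfaces has been studied since the work of P.~Saffman and G.~I.~Taylor \cite{ST}. Symmetry-breaking bifurcations in biological free boundary problems were found by A.~Friedman and F.~Reitich \cite{FR}; see \cite{AMM,FZZ} for traveling waves in models of cell motility and tumor growth. The tools that we combine come from earlier work. Analytic dependence on a boundary by flattening and expansion is the method of D.~Nicholls and F.~Reitich \cite{NR}. Wiener--Sobolev spaces on a flattened domain were used for the Muskat problem in \cite{GGS}. The closest scheme to ours is that of M.~Berti, A.~Maspero, and P.~Ventura \cite{BMV}, who construct analytic Stokes waves on deep water from the analyticity of the Dirichlet--Neumann operator. The reciprocal identity is the classical one of Betti and Lorentz \cite{MS}, and it was applied to the stability of active interfaces in \cite{DSS}. From \cite{BRRS} we keep the use of the period as a parameter and the restriction to even profiles, and from \cite{CR} the division by the amplitude.

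The model is recalled in Section~\ref{model}. In Section~\ref{operator} we show that the velocity of the front depends analytically on its shape. Section~\ref{flat} deals with the flat front and its growth rate, and the bifurcation theorem (Theorem~\ref{main}) is proved in Section~\ref{bif}. Section~\ref{concl} contains concluding comments. Appendix~\ref{compare}, which the proof does not use, checks our formula for $\Lambda$ against that of \cite{BRRS}.

\section{Model}\label{model}

The tissue occupies the domain $y<\rho(x,t)$. We write
\[
\bN=(-\rho',1),\qquad \bn=\bN/|\bN|,\qquad \kappa=-\rho''/|\bN|^3,\qquad \E\bv=\tfrac12(\nabla\bv+(\nabla\bv)^T),
\]
where $\rho'=\partial_x\rho$. The polarity $\bp$, the velocity $\bv$, and the stress $\sigma=2\mu\E\bv-\zeta\bp\otimes\bp$ satisfy
\begin{align}
&\Delta\bp=\bp, && \Div\sigma-\xi\bv+\zeta_i\bp=0 && \text{for } y<\rho,\label{bulk}\\
&\bp=\bn, && \sigma\bN=-\gamma\kappa\bN && \text{for } y=\rho,\label{bdry}
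\end{align}
and $\bp,\bv\to0$ as $y\to-\infty$. The viscosity $\mu$, the friction $\xi$, and the surface tension $\gamma$ are positive constants. The contractility $\zeta$ and the traction $\zeta_i$ may be any real constants.

The edge moves according to $\partial_t\rho=\mathcal A(\rho):=\bv\cdot\bN|_{y=\rho}$. A periodic traveling wave is thus a periodic profile $\rho(x)$ such that
\begin{equation}\label{tw}
\mathcal A(\rho)=C_\rho
\end{equation}
for some constant $C_\rho$, where $\bp$ and $\bv$ have the period of $\rho$. The profile determines these fields uniquely. Indeed, the difference $\bu$ of two polarities, and then of two velocities, solves a homogeneous problem. Testing it with $\chi^2\bu$, where $\chi(y)$ rises from $0$ to $1$ on $(-R-1,-R)$, gives $\int\chi^2|\bu|^2\le C\int|\chi'|^2|\bu|^2$ over one period, and the right-hand side tends to $0$ as $R\to\infty$.

\section{The operator $\mathcal A$ and its analyticity}\label{operator}

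Let $\rho(x)=h(qx)$, where $h$ is $2\pi$-periodic and $q>0$. In the variables $X=qx$, $Y=y-\rho(x)$ the domain is $Y<0$, and the gradient becomes
\begin{equation}\label{grad}
\nabla_h=q\,\ex\partial_X+\bN\partial_Y,\qquad \bN=(-qh',1).
\end{equation}
Let $\Div_h$ and $\E_h$ be formed with $\nabla_h$, and set
\begin{align*}
\mathcal D(h,q)\bp&=\bigl(\Div_h\nabla_h\bp-\bp,\ \bp|_{Y=0}\bigr),\\
\mathcal T(h,q)\bv&=\bigl(2\mu\Div_h\E_h\bv-\xi\bv,\ 2\mu(\E_h\bv)\bN|_{Y=0}\bigr).
\end{align*}
Since $(\bn\otimes\bn)\bN=\bN$, problem \eqref{bulk}--\eqref{bdry} reads
\begin{equation}\label{system}
\begin{aligned}
\mathcal D(h,q)\bp&=\bigl(0,\ |\bN|^{-1}\bN\bigr),\\
\mathcal T(h,q)\bv&=\bigl(\zeta\Div_h(\bp\otimes\bp)-\zeta_i\bp,\ (\zeta+\gamma q^2h''|\bN|^{-3})\bN\bigr).
\end{aligned}
\end{equation}

Write $\|\cdot\|$ for the norm of $L^2(-\infty,0)$, and let $\jj=1+|j|$. We use the Banach spaces $B^r$ ($r\ge0$) and $W^l$ ($l=0,1,2$) of real functions $g=\sum_{j\in\mathbb Z}g_je^{ijX}$ and $u=\sum_{j\in\mathbb Z}u_j(Y)e^{ijX}$, scalar or not, with finite norms
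\[
|g|_r=\sum_je^{|j|}\jj^r|g_j|,\qquad
\|u\|_l=\sum_je^{|j|}\sum_{n=0}^l\jj^{l-n}\|u_j^{(n)}\|.
\]
Differentiation maps $B^{r+1}$ to $B^r$ and $W^{l+1}$ to $W^l$. Integrating $(|f|^2)'$ gives
\begin{equation}\label{sup}
\sup|f|^2\le2\|f\|\,\|f'\|\le\jj^{-1}\bigl(\jj\|f\|+\|f'\|\bigr)^2,\qquad f\in H^1(-\infty,0).
\end{equation}
Hence the trace on $Y=0$ is bounded from $W^l$ to $B^{l-1/2}$ for $l=1,2$. The Fourier coefficients of a product are convolutions, and the weights $e^{|j|}\jj^r$ are submultiplicative. So $B^r$ is a Banach algebra, and multiplication is bounded from $B^0\times W^0$ to $W^0$ and, by \eqref{sup}, from $W^1\times W^0$ to $W^0$. By the Leibniz rule it is also bounded from $B^1\times W^1$ and from $W^1\times W^1$ to $W^1$. It follows that
\[
\mathcal D(h,q):W^2\to W^0\times B^{3/2},\qquad \mathcal T(h,q):W^2\to W^0\times B^{1/2}
\]
are bounded operators, and that they are continuous polynomials in $(h,q)\in B^{5/2}\times\mathbb R$.

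\begin{lemma}\label{iso}
For every $q>0$ the operators $\mathcal D(0,q)$ and $\mathcal T(0,q)$ are isomorphisms.
\end{lemma}

\begin{proof}
Both operators act on each Fourier mode separately. Consider a mode $\bv=\bu(Y)e^{i\omega x}$, where $x=X/q$ and $\omega=jq$, and write $\bu=(if,g)$ with complex $f,g\in H^1(-\infty,0)$. Expanding the squares, we find
\[
2|\E\bv|^2=|\nabla\bv|^2+|\Div\bv|^2+2\omega\operatorname{Re}(f\bar g)',
\]
while \eqref{sup} gives
\[
|\omega f(0)g(0)|^2\le\bigl(2\|\omega f\|\,\|g'\|\bigr)\bigl(2\|f'\|\,\|\omega g\|\bigr)\le\|\E\bv\|^2\|\nabla\bv\|^2 .
\]
Thus $\|\nabla\bv\|^2\le2\|\E\bv\|^2+2\|\E\bv\|\,\|\nabla\bv\|$, which yields Korn's inequality $\|\nabla\bv\|\le3\|\E\bv\|$. The energy $2\mu\|\E\bv\|^2+\xi\|\bv\|^2$ therefore defines an inner product $(\cdot,\cdot)_j$ on $H^1(-\infty,0)$ whose norm is equivalent to $\jj\|\bu\|+\|\bu'\|$, uniformly in $j$.

The $j$-th mode of the equation $\mathcal T(0,q)\bv=(\bF,\bG)$ has the weak form
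\[
(\bu,\varphi)_j=\bG_j\cdot\bar\varphi(0)-\int_{-\infty}^0\bF_j\cdot\bar\varphi\,dY\qquad\text{for all }\varphi\in H^1(-\infty,0).
\]
By the Riesz representation theorem and \eqref{sup}, it has a unique solution, and
\[
\jj^2\|\bu\|+\jj\|\bu'\|\le C\bigl(\|\bF_j\|+\jj^{1/2}|\bG_j|\bigr)
\]
with $C$ independent of $j$. The differential equation expresses $(\mu u_x'',2\mu u_y'')$ linearly through $\bF_j$, $\omega\bu'$, $\omega^2\bu$, and $\bu$, so $\|\bu''\|$ obeys the same bound. Multiplying by $e^{|j|}$ and summing over $j$ proves the claim for $\mathcal T(0,q)$.

For $\mathcal D(0,q)\bp=(\bF,\bG)$, subtract from $\bp$ the function $\sum_j\bG_je^{\jj Y+ijX}$, whose norm in $W^2$ is at most $3|\bG|_{3/2}$. This reduces the problem to $\bG=0$. The same argument now applies in $H^1_0(-\infty,0)$, with the energy $\|\nabla\bp\|^2+\|\bp\|^2$.
\end{proof}

\begin{lemma}\label{analytic}
Let $q_0>0$. For $(h,q)$ near $(0,q_0)$ in $B^{5/2}\times\mathbb R$, problem \eqref{system} has a unique solution $\bp,\bv\in W^2$. This solution and
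\[
\mathcal A(h,q)=\bv|_{Y=0}\cdot\bN\in B^{3/2}
\]
are real analytic functions of $(h,q)$. The fields $\bp,\bv$ are smooth up to the boundary and vanish as $Y\to-\infty$. If $h$ is even, so is $\mathcal A(h,q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{iso} and the Neumann series, $\mathcal D(h,q)^{-1}$ and $\mathcal T(h,q)^{-1}$ exist and are analytic near $(0,q_0)$. By the binomial series, $|\bN|^{-1}=(1+q^2h'^2)^{-1/2}$ is analytic with values in the algebra $B^{3/2}$. So the first equation in \eqref{system} defines $\bp$ analytically. Since $W^1$ and $B^{1/2}$ are algebras, the second then defines $\bv$ analytically, and $\mathcal A(h,q)$ is analytic as well.

By \eqref{sup} and the weight $e^{|j|}$, all $X$-derivatives of $\bp,\bv,\partial_Y\bp,\partial_Y\bv$ are continuous for $Y\le0$ and tend to zero uniformly as $Y\to-\infty$. By \eqref{grad}, the coefficients of $\partial_Y^2\bp$ and $\partial_Y^2\bv$ in the equations are $|\bN|^2$ and $\mu(|\bN|^2I+\bN\otimes\bN)$, which are smooth and invertible. Solving for these derivatives and differentiating repeatedly shows that $\bp$ and $\bv$ are smooth for $Y\le0$.

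Finally, for even $h$ the problem is invariant under reflection in the vertical axis. By uniqueness $v_x$ is odd and $v_y$ is even in $X$, so $\bv\cdot\bN$ is even.
\end{proof}

In the original variables the fields of Lemma~\ref{analytic} solve \eqref{bulk}--\eqref{bdry} classically, and $\mathcal A(\rho)(x)=\mathcal A(h,q)(qx)$.

\section{Flat front solutions and their growth rate}\label{flat}

For $h=0$ the solution does not depend on $X$. It is $\bp=\bP=e^y\ey$, $\bv=V(y)\ey$, where
\begin{equation}\label{V}
2\mu V''-\xi V=2\zeta e^{2y}-\zeta_ie^y,\qquad 2\mu V'(0)=\zeta.
\end{equation}
Thus $\mathcal A(0,q)=V(0)$ is constant, and the flat front is a traveling wave for every $q$. Its stress $\Sigma(y)=(2\mu V'-\zeta e^{2y})\,\ey\otimes\ey$ satisfies
\begin{equation}\label{Sigma}
\Sigma(0)=0,\qquad \Sigma'(0)\ey=(\xi V(0)-\zeta_i)\ey .
\end{equation}
We need no formula for $V(y)$. Put $m=\sqrt{\xi/(2\mu)}$. Multiplying \eqref{V} by $e^{my}$ and integrating gives $\zeta-2\mu mV(0)=\frac{2\zeta}{2+m}-\frac{\zeta_i}{1+m}$, that is,
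\begin{equation}\label{V0}
\zeta_i-\xi V(0)=\frac{\zeta_i}{1+m}-\frac{\zeta m^2}{2+m}.
\end{equation}

To state the growth rate, introduce the following functions of $q>0$:
\begin{gather*}
a=\sqrt{q^2+m^2},\qquad b=\sqrt{q^2+2m^2},\qquad k=\sqrt{q^2+1},\qquad \ell=k+1,\\
d=a-\frac{q^2}{a+b},\qquad J(s)=\frac1{(a+b)(s+a)(s+b)},\\
T=\frac1{1+m}-\frac1{k+a}+q^2(k-1)J(k),\qquad
K=-\frac{m^2}{2+m}-\frac{2a}{\ell+a}+2q^2(\ell-a^2)J(\ell).
\end{gather*}
Since $a,b>q$, we have $d>q/2$, so the function
\begin{equation}\label{Lambda}
\Lambda(q)=\frac{\zeta}{2\mu}+\frac{\zeta_iT+\zeta K-\gamma q^2}{2\mu d}
\end{equation}
is analytic for $q>0$. As $q\to\infty$ we have $d/q\to1/2$, $T=O(1)$, and $K=O(q)$. Therefore
\begin{equation}\label{infty}
\Lambda(q)/q\to-\gamma/\mu\neq0\qquad\text{as }q\to\infty .
\end{equation}
The next lemma shows that $\Lambda$ gives the eigenvalues of the linearized operator, which is how $\Lambda$ is defined in \cite{BRRS}.

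\begin{lemma}\label{symbol}
For $q>0$ and $j=1,2,\dots$ we have $\partial_h\mathcal A(0,q)\cos jX=\Lambda(jq)\cos jX$.
\end{lemma}

\begin{proof}
We use the variable $x=X/q$ and write $y$ for $Y$. The computation then involves $j$ and $q$ only through their product, so we carry it out for $j=1$.

Consider the front $\ve\rho$ with $\rho=\cos qx$, and let a dot denote the derivative in $\ve$ at $\ve=0$. For a field $u$ that equals $U(y)$ at $\ve=0$, put $\tilde u=\dot u-\rho U'$. (This is the good unknown of Alinhac \cite{Al}, also used in \cite{BRRS}.) The operation $u\mapsto\tilde u$ obeys the product rule. Since $\nabla_h=\nabla-\ve\rho'\ex\partial_y$, it also satisfies
\[
\widetilde{\nabla_hu}=\nabla\dot u-\rho'U'\ex-\rho U''\ey=\nabla\tilde u .
\]
Applying it to the equations \eqref{bulk}, written with $\nabla_h$, we get
\begin{equation}\label{lin}
\Delta\tilde\bp=\tilde\bp,\qquad \Div\tilde\sigma-\xi\tilde\bv+\zeta_i\tilde\bp=0,\qquad
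\tilde\sigma=2\mu\E\tilde\bv-\zeta(\tilde\bp\otimes\bP+\bP\otimes\tilde\bp).
\end{equation}
On $y=0$, conditions \eqref{bdry} and $\Sigma(0)=0$ give $\dot\bp=(-\rho',0)$ and $\dot\sigma\ey=\gamma\rho''\ey$. In view of \eqref{V} and \eqref{Sigma}, on this line
\begin{equation}\label{linbc}
\tilde\bp=(-\rho',-\rho),\qquad
\tilde\sigma\ey=(\zeta_i-\xi V(0)-\gamma q^2)\rho\,\ey,\qquad
\dot{\mathcal A}=\dot v_y=\tilde v_y+\frac{\zeta}{2\mu}\rho .
\end{equation}
The fields $\tilde\bp,\tilde\bv$ belong to $W^2$, because $V'\in H^2(-\infty,0)$ by \eqref{V}. By Lemma~\ref{iso},
\[
\tilde\bp=e^{ky}(q\sin qx,-\cos qx),
\]
and $\tilde\bv$ contains only the modes $e^{\pm iqx}$. As $\tilde v_y$ is even in $x$, we have $\tilde v_y=\lambda\cos qx$ on $y=0$ for some constant $\lambda$.

To find $\lambda$, let $\nabla^\perp=(-\partial_y,\partial_x)$ and take the test field
\[
\bw=m^{-2}\bigl(a\nabla(e^{ay}\cos qx)-q\nabla^\perp(e^{by}\sin qx)\bigr)=\bigl(f(y)\sin qx,\ g(y)\cos qx\bigr).
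\]
Both of its terms solve $2\mu\Div\E\bw=\xi\bw$, since $2\mu(a^2-q^2)=\mu(b^2-q^2)=\xi$. In terms of $\psi(y)=(e^{ay}-e^{by})/m^2$ we have
\[
f=-q\psi',\qquad g=e^{ay}+q^2\psi,\qquad f'-qg=-2qa^2\psi ,
\]
and $b^2-a^2=m^2$ gives
\[
\psi(0)=0,\qquad\psi'(0)=-\frac1{a+b},\qquad
\int_{-\infty}^0e^{sy}\psi\,dy=J(s),\qquad \int_{-\infty}^0e^{sy}\psi'\,dy=-sJ(s).
\]
In particular $g(0)=1$ and $g'(0)=d$. Since $2(\E\bw)\ey=\bigl((f'-qg)\sin qx,\ 2g'\cos qx\bigr)$, it follows that $(\E\bw)\ey=d\cos qx\;\ey$ on $y=0$.

Multiply the second equation in \eqref{lin} by $\bw$ and integrate by parts twice over one period. This gives the reciprocal identity
\[
2\mu\int_{y=0}\tilde\bv\cdot(\E\bw)\ey\,dx=\int_{y=0}\bw\cdot\tilde\sigma\ey\,dx
+\int_{y<0}\tilde\bp\cdot\bigl(\zeta_i\bw+2\zeta(\E\bw)\bP\bigr)\,dx\,dy .
\]
Inserting \eqref{linbc} and $\tilde\bp$ and dividing by $\pi/q$, we obtain
\begin{align*}
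2\mu d\lambda={}&\zeta_i-\xi V(0)-\gamma q^2-\zeta_i\int_{-\infty}^0e^{ky}\bigl(q^2\psi'+q^2\psi+e^{ay}\bigr)dy\\
&-2\zeta\int_{-\infty}^0e^{\ell y}\bigl(q^2\psi'+q^2a^2\psi+ae^{ay}\bigr)dy .
\end{align*}
The two integrals equal $\frac1{k+a}-q^2(k-1)J(k)$ and $\frac a{\ell+a}-q^2(\ell-a^2)J(\ell)$. Together with \eqref{V0} this yields $2\mu d\lambda=\zeta_iT+\zeta K-\gamma q^2$. Hence $\dot{\mathcal A}=\Lambda(q)\cos qx$ by \eqref{linbc}.
\end{proof}

\section{Bifurcation of traveling wave solutions}\label{bif}

We use the implicit function theorem in its analytic form.

\begin{theorem}[see {\cite[Chapter 4]{BT}}]\label{ift}
Let $Z_1,Z_2$ be real Banach spaces, and let $\Psi$ be a real analytic map from a neighborhood of $(0,z_0)\in\mathbb R\times Z_1$ to $Z_2$. Assume that $\Psi(0,z_0)=0$ and that $\partial_z\Psi(0,z_0)$ is an isomorphism. Then the zeros of $\Psi$ near $(0,z_0)$ form the graph of a real analytic function $z(\alpha)$, defined for small $|\alpha|$, with $z(0)=z_0$.
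\end{theorem}

The following result is Theorem 4 of \cite{BRRS}, with analyticity in place of smoothness.

\begin{theorem}\label{main}
Let $q_0>0$ satisfy
\[
\Lambda(q_0)=0,\qquad \Lambda'(q_0)\ne0,\qquad \Lambda(jq_0)\ne0\quad\text{for } j=2,3,\dots
\]
Then for small $|\alpha|$ there are traveling wave solutions $\rho(x,\alpha)$ of \eqref{tw} with periods $2\pi\theta(\alpha)/q_0$, such that $\rho(x,0)=0$, $\theta(0)=1$, and $\rho(\cdot,\alpha)$ is not flat for $\alpha\neq0$. More precisely,
\[
\rho(x,\alpha)=h\bigl(q_0x/\theta(\alpha),\alpha\bigr),\qquad h(X,\alpha)=\alpha\cos X+O(\alpha^2),
\]
where $h$ is even in $X$. The functions $\theta(\alpha)$, $C_\rho(\alpha)$, and $h(\cdot,\alpha)\in B^{5/2}$ are real analytic in $\alpha$, and $\rho$ is real analytic in $(x,\alpha)$.
\end{theorem}

\begin{proof}
Let $Z\subset B^{5/2}$ consist of the series $\phi=\sum_{j\ge2}\phi_j\cos jX$, and let $Z_2\subset B^{3/2}$ consist of the even functions with zero mean. Denote by $\Phi(h,q)$ the function $\mathcal A(h,q)$ minus its mean, so that \eqref{tw} is the equation $\Phi(h,q)=0$. By Lemma~\ref{analytic}, $\Phi(\alpha(\cos X+\phi),q)$ is an analytic function of $(\alpha,\phi,q)$ near $(0,0,q_0)\in\mathbb R\times Z\times\mathbb R$, with values in $Z_2$. It vanishes for $\alpha=0$, so every term of its power series contains the factor $\alpha$. Thus
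\[
\Psi(\alpha,\phi,q)=\alpha^{-1}\Phi\bigl(\alpha(\cos X+\phi),q\bigr)
\]
is analytic too, and by Lemma~\ref{symbol}
\[
\Psi(0,\phi,q)=\Lambda(q)\cos X+\sum_{j\ge2}\Lambda(jq)\phi_j\cos jX .
\]
Hence $\Psi(0,0,q_0)=0$, and the derivative of $\Psi$ in $(\phi,q)$ at this point is
\[
(\hat\phi,\hat q)\mapsto\Lambda'(q_0)\hat q\cos X+\sum_{j\ge2}\Lambda(jq_0)\hat\phi_j\cos jX .
\]
By the hypotheses and \eqref{infty}, $\Lambda'(q_0)\neq0$ and the numbers $|\Lambda(jq_0)|/\jj$, $j\ge2$, lie between two positive constants. By the definition of the norms, the derivative is therefore an isomorphism of $Z\times\mathbb R$ onto $Z_2$.

Theorem~\ref{ift} gives analytic functions $\phi(\alpha)$, $q(\alpha)$ with $\phi(0)=0$, $q(0)=q_0$, on which $\Psi$ vanishes. Set $h=\alpha(\cos X+\phi(\alpha))$ and $\theta=q_0/q(\alpha)$. Then $\Phi(h,q(\alpha))=0$, and $C_\rho=\mathcal A(h,q(\alpha))$ is analytic in $\alpha$. The coefficient of $\cos X$ in $h$ is $\alpha$, so the wave is not flat for $\alpha\ne0$. Finally, $B^{5/2}$ embeds continuously into the bounded holomorphic functions in the strip $|\operatorname{Im}X|<1$. Hence $h$ is analytic in $(X,\alpha)$, and $\rho$ is analytic in $(x,\alpha)$.
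\end{proof}

\begin{remark}
A shift of $X$ by $\pi$ takes a zero $(\alpha,\phi,q)$ of $\Psi$ to the zero $(-\alpha,-\phi(\cdot+\pi),q)$. By the uniqueness in Theorem~\ref{ift}, $\theta(-\alpha)=\theta(\alpha)$ and $h(X,-\alpha)=h(X+\pi,\alpha)$. This is the pitchfork symmetry noted in \cite{BRRS}.
\end{remark}

\section{Conclusions}\label{concl}

The bifurcation of fingers from the flat front follows from the energy bound of Lemma~\ref{iso} and the reciprocal identity of Lemma~\ref{symbol}. Since $B^{5/2}$ embeds into every periodic H\"older space, Theorem~\ref{main} gives the smooth branch of \cite{BRRS} in all these spaces at once. The values $\xi=\mu,2\mu,8\mu$, at which the explicit velocity fields of \cite{BRRS} have vanishing denominators, need no separate treatment.

The paper \cite{BRRS} also studies the spectrum at curved fronts and decides whether the pitchfork is subcritical or supercritical. Those results are not needed for Theorem~\ref{main} and are not reproved here. Theorem~\ref{main} does show that the Taylor expansions of the profile, the period, and the speed, whose first terms are computed there, converge for small amplitudes.

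\begin{appendices}
\section{Comparison of the formulas for the growth rate}\label{compare}

In \cite[Section 4]{BRRS} the growth rate is written as $\frac{\zeta}{2\mu}+\zeta_i\Lambda^t+\zeta\Lambda^c+\gamma\Lambda^s$. In our notation, with $D=4\mu^2a(q^2b-a^3)$, the three terms are
\begin{align*}
\Lambda^s&=\frac{\xi a}{D}\,q^2,\qquad
\Lambda^t=\frac{\xi a}{D}\Bigl(\frac{1+m-k-a}{(k+a)(1+m)}+q^2(1-k)J(k)\Bigr),\\
\Lambda^c&=\frac{\xi a}{D}\Bigl(\frac{q^2-2\ell}{\ell+a}+2q^4J(\ell)+\frac{m^2}{2+m}+2-\frac{q^2}{a+b}\Bigr).
\end{align*}
Since $a^3-q^2b=m^2d$, we have $\xi a/D=-1/(2\mu d)$. The bracket in $\Lambda^t$ is $-T$. The bracket in $\Lambda^c$ is $-K$, because $\ell^2=q^2+2\ell$ implies
\[
\frac1{\ell+a}-\frac1{a+b}=(b^2-\ell^2)J(\ell)=2(m^2-\ell)J(\ell).
\]
Thus the formula of \cite{BRRS} coincides with \eqref{Lambda}.
\end{appendices}

\end{document}
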